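\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ev}{\mathcal E_{K,p,\alpha}}
\newcommand{\Ktr}{K_{\mathrm{tr}}(n)}
\newcommand{\eps}{\varepsilon}
\title[Sharp domination thresholds]{Sharp thresholds for dominating sets in quasiregular Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine when relative density characterizes the dominating sets of the weighted Bergman class of $K$-quasiregular mappings on the unit ball in $\R^n$, $n\ge3$. Das proved that it does if $K$ is large or if $pK^{1/(n-1)}>n+\alpha$. We replace $1/(n-1)$ by $1/(n-2)$ and show that this exponent is optimal. The optimal threshold for large $K$ is shown to be the infimum of the distortions of entire quasiregular mappings of transcendental type. Both results rest on a necessary and sufficient half-space criterion, valid for all parameters. For $K$ near one, we describe the dominating sets for every $p$ except a single critical exponent. Below it, all sets of positive measure dominate; above it, only relatively dense sets do. At the critical exponent, a logarithmic density condition is necessary.
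\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $n\ge3$, $B$ is the unit ball of $\R^n$, $H=\{x\in\R^n:x_n>0\}$, and $\delta(x)=1-|x|$. A continuous mapping $f$ of class $W^{1,n}_{\mathrm{loc}}$ is called $K$-quasiregular if $|Df|^n\le KJ_f$ almost everywhere, where $|Df|$ is the operator norm. Constant mappings are allowed. Fix $\alpha>-1$ and $0<p<\infty$, and put
\[
 dV_\alpha=\delta^\alpha\,dx,\qquad Q=n+\alpha,\qquad
 \|f\|_{p,\alpha}^p=\int_B|f|^p\,dV_\alpha .
\]
The $K$-quasiregular mappings $f:B\to\R^n$ with $\|f\|_{p,\alpha}<\infty$ form the class $\A^p_{K,\alpha}$, which carries the metric of $L^p(dV_\alpha)$. Point evaluation is measured by
\[
 \Ev(a)=\sup\{|f(a)|:f\in\A^p_{K,\alpha},\ \|f\|_{p,\alpha}\le1\}.
\]

We say that a measurable set $E\subset B$ is \emph{dominating} if $\|f\|^p_{p,\alpha}\le C_E\int_E|f|^p\,dV_\alpha$ for all $f\in\A^p_{K,\alpha}$. It is \emph{relatively dense} if there are $r\in(0,1)$ and $\eta>0$ with $V_\alpha(E\cap\Delta_r(a))\ge\eta V_\alpha(\Delta_r(a))$ for all $a\in B$. Here
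\[
 \Delta_r(a)=\{x\in B:\rho(a,x)<r\},\qquad
 \rho(a,x)^2=\frac{|x-a|^2}{|x-a|^2+(1-|a|^2)(1-|x|^2)}.
\]

For analytic functions in the disk, the two properties are equivalent by a theorem of Luecking~\cite{Lue}. Das~\cite[Theorem~1.2]{Das} proved that relatively dense sets always dominate $\A^p_{K,\alpha}$, and that the converse holds if
\begin{equation}\label{eq:old}
 K\ge K_*(n)\qquad\text{or}\qquad pK^{1/(n-1)}>Q,
\end{equation}
with $K_*(n)=\max\{3\pi/2,\,n-1+2\sqrt{n-1}\}^{4(n-1)}$. The same paper settles the planar case and the M\"obius case $K=1$. It asks for the dominating sets and the growth of $\Ev$ in the remaining range~\cite[Section~8.3]{Das}. In particular, it leaves open whether the converse can fail for any $K>1$.

Our first theorem enlarges both ranges in \eqref{eq:old} and shows that the converse does fail for some $K>1$. A nonconstant quasiregular mapping $\R^n\to\R^n$ is of \emph{transcendental type} if it does not tend to infinity at infinity. Let $\Ktr$ be the infimum of the numbers $K$ for which a $K$-quasiregular mapping of this type exists. The Zorich map of~\cite[Lemma~A.1]{Das} gives $\Ktr\le K_*(n)^{1/2}$.

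\begin{theorem}\label{thm:main}
The dominating sets for $\A^p_{K,\alpha}$ are exactly the relatively dense sets if
\begin{equation}\label{eq:new}
 K>\Ktr\qquad\text{or}\qquad pK^{1/(n-2)}>Q.
\end{equation}
On the other hand, there are constants $K_0>1$ and $C_0$, depending only on $n$, such that every set of positive measure is dominating in each of the following cases:
\begin{enumerate}
\item $K<\Ktr$, and $p$ is sufficiently small in terms of $n,K,\alpha$;
\item $K\le K_0$ and $p\bigl(K^{1/(n-2)}+C_0(K-1)^{3/2}\bigr)<Q$.
\end{enumerate}
Consequently, in \eqref{eq:new} the constant $\Ktr$ cannot be decreased and the exponent $1/(n-2)$ cannot be increased.
\end{theorem}

Both conditions in \eqref{eq:new} are governed by the fastest decay possible in a half-space. Define
\[
 \beta(K)=\sup\bigl\{\sigma>0:\ |g(x)|\le x_n^{-\sigma}\text{ on $H$ for some $K$-quasiregular }g\not\equiv0\bigr\}.
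\]
This is a nondecreasing function with values in $[1,\infty]$, independent of $p$ and $\alpha$. We denote its left limit by $\beta(K-)$, with $\beta(1-)=1$. By monotonicity, $\beta(K-)=\beta(K)$ for all but countably many $K$.

The second theorem gives a criterion with no restriction on the parameters.

\begin{theorem}\label{thm:criterion}
For all $K\ge1$, $0<p<\infty$, and $\alpha>-1$, the following are equivalent:
\begin{enumerate}
\item[(a)] every dominating set for $\A^p_{K,\alpha}$ is relatively dense;
\item[(b)] $\Ev(a)\asymp\delta(a)^{-Q/p}$ on $B$;
\item[(c)] some $K$-quasiregular mapping $g\not\equiv0$ on $H$ satisfies $\int_H|g|^px_n^\alpha\,dx<\infty$.
\end{enumerate}
These conditions hold if $p\beta(K-)>Q$ and fail if $p\beta(K)<Q$. If $\beta(K-)=\beta(K)$, then
\begin{equation}\label{eq:order}
 \Ev(a)=\delta(a)^{-\min\{\beta(K),\,Q/p\}+o(1)}\qquad(|a|\to1).
\end{equation}
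\end{theorem}

The last theorem shows that the threshold $p=Q$ of the M\"obius class~\cite[Theorem~1.3]{Das} persists for $K$ near one, where it moves to $Q/\beta(K)$. For $\omega\in\partial B$ and $r>0$, write
\[
 \Theta_E(\omega,r)=\frac{V_\alpha(E\cap B(\omega,r))}{V_\alpha(B\cap B(\omega,r))}.
\]

\begin{theorem}\label{thm:small}
There are $K_0>1$ and $C_0$, depending only on $n$, such that for every $K\in[1,K_0]$,
\begin{equation}\label{eq:beta}
 K^{1/(n-2)}\le\beta(K)\le K^{1/(n-2)}+C_0(K-1)^{3/2},
\end{equation}
formula \eqref{eq:order} holds, and the following statements are true.
\begin{enumerate}
\item If $p<Q/\beta(K)$, then $E$ is dominating if and only if $V_\alpha(E)>0$.
\item If $p=Q/\beta(K)$, then every dominating set $E$ satisfies, for each $r_0\in(0,1)$,
\begin{equation}\label{eq:log}
 \liminf_{d\downarrow0}\ \inf_{\omega\in\partial B}\
 \frac1{\log(r_0/d)}\int_d^{r_0}\Theta_E(\omega,r)\,\frac{dr}r>0.
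\end{equation}
\item If $p>Q/\beta(K)$, then $E$ is dominating if and only if it is relatively dense.
\end{enumerate}
Moreover, the closed unit ball of $\A^p_{K,\alpha}$ is compact exactly when $p<Q/\beta(K)$.
\end{theorem}

For $K=1$, Das proved that \eqref{eq:log} is also sufficient. We do not prove this for $K>1$. Section~\ref{sec:questions} lists the cases that remain open.

The exponent $1/(n-2)$ is the radial-stretch exponent in dimension $n-1$. We attain it by composing a radial pole with a folding map. For the upper bound, we use the distortion inequality along hyperplanes close to $\partial H$. Foldings, and the idea of estimating distortion on the boundary, go back to Gehring and V\"ais\"al\"a~\cite{GV}. Our images need not have smooth boundaries, and we control the resulting errors with Reshetnyak's stability theorem~\cite{Res}. The subcritical case uses the radial length--volume method of Astala and Koskela~\cite{AK}. Related weighted results for quasiconformal mappings are in~\cite{BKL} and, in the plane, in~\cite{KLP}.

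Section~\ref{sec:growth} relates $\beta(K)$ to growth in the ball, and Section~\ref{sec:test} constructs test mappings. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:reverse}. Section~\ref{sec:small} proves Theorem~\ref{thm:small} and then Theorem~\ref{thm:main}.

\section{Local estimates and the growth exponent}\label{sec:growth}

The letters $c,C$ denote positive constants depending on the parameters that have been fixed, and $A\asymp A'$ means $cA\le A'\le CA$. We write $S_f=\sup_{B(0,1/2)}|f|$.

\subsection{Standard estimates}

We use two facts from~\cite{Ric} without further comment. Nonconstant quasiregular mappings are discrete. A locally bounded sequence of $K$-quasiregular mappings has a subsequence converging locally uniformly to a $K$-quasiregular mapping.

The local sub-mean inequality~\cite[Lemma~2.1 and Proposition~2.5]{Das} gives, for $K$-quasiregular mappings $f$ on $B$ and $g$ on $H$,
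\begin{gather}
 |f(a)|\le C\delta(a)^{-Q/p}\|f\|_{p,\alpha},\qquad S_f\le C\|f\|_{p,\alpha},\label{eq:eval}\\
 |g(y)|^p\le Cy_n^{-Q}\int_{B(y,y_n/2)}|g(z)|^pz_n^\alpha\,dz.\label{eq:submean}
\end{gather}
By~\cite[Lemmas~2.3 and~2.4]{Das}, for $\omega\in\partial B$, $a\in B$, $L\ge1$, and $0<\eta<1/2$,
\begin{gather}
 V_\alpha(B\cap B(\omega,s))\asymp\min\{s,1\}^Q,\qquad
 V_\alpha(\Delta_r(a))\asymp\delta(a)^Q,\label{eq:cap}\\
 V_\alpha\bigl(\{x\in B:|x-a|<L\delta(a),\ \delta(x)<\eta\delta(a)\}\bigr)
 \le C_L\eta^{\alpha+1}\delta(a)^Q.\label{eq:thin}
\end{gather}
Also, $|x-a|\le C_r\delta(a)$ and $\delta(x)\ge c_r\delta(a)$ for $x\in\Delta_r(a)$.

For $\omega\in\partial B$, choose $R_\omega\in SO(n)$ with $R_\omega\omega=-e_n$, and put
\[
 T_{\omega,t}(x)=R_\omega(x-\omega)/t,\qquad 0<t\le1.
\]
If $a=(1-t)\omega$, we abbreviate this to $T_a$, with $\omega$ arbitrary when $a=0$. Then $T_a(a)=e_n$ and $T_a(B)=B(e_n/t,1/t)\subset H$. Moreover,
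\begin{equation}\label{eq:rescale}
 (T_ax)_n\ge\delta(x)/t,\qquad
 \delta(T_a^{-1}y)/t\longrightarrow y_n\quad(t\to0),
\end{equation}
the convergence being locally uniform on $H$. For fixed $r$, all the sets $T_a(\Delta_r(a))$ lie in one compact subset of $H$.

\subsection{Decay in the half-space and growth in the ball}

The next proof rescales at a weighted maximum, as in the quasiregular Zalcman lemma of Miniowitz~\cite{Min}.

\begin{lemma}\label{lem:growth}
Let $0<\sigma<\infty$.
\begin{enumerate}
\item If $\sigma\le\beta(K)$, there is a $K$-quasiregular mapping $g$ on $H$ with $|g(x)|\le x_n^{-\sigma}$ and $|g(e_n)|=1$.
\item If $\sigma>\beta(K)$, there is $C=C(n,K,\sigma)$ such that every $K$-quasiregular mapping $f$ on $B$ satisfies
\begin{equation}\label{eq:growth}
 |f(x)|\le C\delta(x)^{-\sigma}S_f\qquad(x\in B).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sigma<\beta(K)$. Take a $K$-quasiregular $g_0\not\equiv0$ with $|g_0(x)|\le x_n^{-\tau}$ for some $\tau>\sigma$, and let $h(x)=g_0(x+e_n)$. By discreteness, $h\not\equiv0$, so $m=\sup_Hx_n^\sigma|h(x)|$ lies in $(0,1]$. Choose a maximizing sequence $y^j$, with last coordinates $s_j$. The mappings
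\[
 x\longmapsto m^{-1}s_j^\sigma\,h\bigl(y^j+s_j(x-e_n)\bigr)
\]
are bounded by $x_n^{-\sigma}$, and their moduli at $e_n$ tend to one. A subsequential limit proves (1) in this case. If $\beta(K)<\infty$, a further limit as $\sigma\uparrow\beta(K)$ gives the endpoint.

For (2), suppose that \eqref{eq:growth} holds with no constant. There are then mappings $f_j$ with $\sup_B\delta^\sigma|f_j|>jS_{f_j}$. This inequality persists if $f_j(x)$ is replaced by $f_j(rx)$ with $r<1$ close to one. We may therefore assume that $f_j$ is bounded, and normalize it so that
\[
 \max_B\delta^\sigma|f_j|=\delta(a_j)^\sigma|f_j(a_j)|=1,\qquad S_{f_j}<1/j.
\]
Every subsequential limit vanishes on $B(0,1/2)$, and hence on $B$. Thus $f_j\to0$ locally uniformly, which forces $\delta(a_j)\to0$. By \eqref{eq:rescale}, a subsequence of $\delta(a_j)^\sigma f_j\circ T_{a_j}^{-1}$ converges on $H$ to a mapping $g$ with $|g(x)|\le x_n^{-\sigma}$ and $|g(e_n)|=1$. Hence $\sigma\le\beta(K)$.
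\end{proof}

\begin{proposition}\label{prop:trans}
We have $\beta(K)=\infty$ if and only if there is a $K$-quasiregular mapping $\R^n\to\R^n$ of transcendental type.
\end{proposition}

\begin{proof}
If $\beta(K)=\infty$, let $g_j$ be given by Lemma~\ref{lem:growth}(1) with $\sigma=j$. On $\{y_n>-j\}$,
\[
 |g_j(e_n+y/j)|\le(1+y_n/j)^{-j}.
\]
A subsequence of these mappings converges to a $K$-quasiregular mapping $G$ on $\R^n$ with $|G(0)|=1$ and $|G(y)|\le e^{-y_n}$. It is nonconstant and does not tend to infinity.

Now let $\beta(K)<\infty$, let $f$ be $K$-quasiregular on $\R^n$, and put $M(r)=\max_{|x|\le r}|f(x)|$. Applied to $x\mapsto f(2rx)$, estimate \eqref{eq:growth} gives $M(3r/2)\le CM(r)$ for all $r>0$. For a mapping of transcendental type, however, $M(Ar)/M(r)\to\infty$ as $r\to\infty$ for every $A>1$, by~\cite[Lemma~3.3]{Ber}.
\end{proof}

\section{Concentrated test mappings}\label{sec:test}

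Test mappings must decay in all directions. Call $\sigma>0$ a \emph{pole order} for $K$ if some $K$-quasiregular mapping $G\not\equiv0$ on $H$ satisfies
\begin{equation}\label{eq:pole}
 |G(x)|\le C(1+|x|)^{-\sigma}.
\end{equation}
Any smaller positive number is then a pole order too. From now on, $U$ denotes a fixed orientation-reversing orthogonal map.

\begin{proposition}\label{prop:poles}
The number $K^{1/(n-2)}$ is a pole order for $K$, and so is every $\sigma\in(0,\beta(K-))$. In particular, $\beta(K)\ge K^{1/(n-2)}$.
\end{proposition}

\begin{proof}
Let $\sigma=K^{1/(n-2)}\ge1$. Write $x\in H$ as $(y,s\cos\vartheta,s\sin\vartheta)$, where $y\in\R^{n-2}$, $s>0$, and $0<\vartheta<\pi$. Define
\[
 W(x)=(y,s\cos\sigma\vartheta,s\sin\sigma\vartheta),\qquad
 P(x)=\frac{UW(x)}{|W(x)|^{1+\sigma}}.
\]
Both mappings are smooth on $H$, and $|W(x)|=|x|$. The derivative $DW(x)$ stretches the $\vartheta$-direction by $\sigma$ and then rotates. It sends $x$, which is orthogonal to that direction, to $W(x)$. The derivative of $z\mapsto z|z|^{-1-\sigma}$ has radial eigenvalue $-\sigma|z|^{-1-\sigma}$ and tangential eigenvalues $|z|^{-1-\sigma}$. Hence $J_P>0$, and the singular values of $|x|^{1+\sigma}DP(x)$ are
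\[
 \sigma,\ \sigma,\ 1,\ \dots,\ 1.
\]
The outer distortion is $\sigma^n/\sigma^2=K$. Since $|P(x)|=|x|^{-\sigma}$, we may take $G(x)=P(x+e_n)$.

Next let $\sigma<\beta(K-)$. The case $K=1$ has just been covered. For $K>1$, choose $K'<K$ with $\beta(K')>\sigma$, and a $K'$-quasiregular mapping $g$ as in Lemma~\ref{lem:growth}(1). For $\kappa>0$, put
\[
 \psi(x)=x+\kappa(1+|x|)e_n.
\]
On $H$ we have $|D\psi-I|\le\kappa$ and $\psi_n(x)\ge\kappa(1+|x|)$. If $\kappa$ is small, $\psi$ is a smooth embedding with outer distortion at most $K/K'$. Then $G=g\circ\psi$ is $K$-quasiregular and satisfies \eqref{eq:pole}. It is not identically zero because $g$ is discrete.
\end{proof}

\begin{lemma}\label{lem:usepole}
Let $\sigma$ be a pole order for $K$. If $p\sigma>Q$, then condition \textup{(c)} of Theorem~\ref{thm:criterion} holds. If $p\sigma<Q$, then $\Ev(a)\ge c\delta(a)^{-\sigma}$. Finally, \eqref{eq:order} holds whenever every number in $(0,\beta(K))$ is a pole order for $K$.
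\end{lemma}

\begin{proof}
The first assertion follows by integrating \eqref{eq:pole} in polar coordinates. For the second, dilate and scale $G$ so that $|G(e_n)|=1$. If $a=(1-t)\omega$, then $f=G\circ T_a$ satisfies $|f(a)|=1$ and $|f(x)|\le Ct^\sigma|x-\omega|^{-\sigma}$. Summing \eqref{eq:cap} over dyadic shells gives $\|f\|_{p,\alpha}\le Ct^\sigma$, as required.

Letting $\sigma$ increase to $\min\{\beta(K),Q/p\}$ gives the lower bound in \eqref{eq:order}. The upper bound follows from \eqref{eq:eval} and \eqref{eq:growth}.
\end{proof}

\section{Reverse inequalities}\label{sec:reverse}

The passage from concentration to relative density below follows~\cite[Lemma~4.3 and Section~5]{Das}. The difference is that the test mapping is only assumed to be integrable.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (c). After a dilation and a scaling, $|g(2e_n)|=1$. For $a=(1-t)\omega$, put
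\[
 f_a(x)=g(e_n+T_ax).
\]
By \eqref{eq:submean}, $|f_a|\le C$ uniformly in $a$. Since $|f_a(a)|=1$, estimate \eqref{eq:eval} gives $\|f_a\|_{p,\alpha}^p\ge ct^Q$. We claim that, for all $L\ge0$,
\begin{equation}\label{eq:tail}
 \int_{B\cap\{|x-\omega|\ge Lt\}}|f_a|^p\,dV_\alpha
 \le Ct^Q\int_{H\cap\{|z|\ge L/2\}}|g(z)|^pz_n^\alpha\,dz.
\end{equation}
Apply \eqref{eq:submean} at $y=e_n+T_ax$. If $|x-\omega|\ge Lt$, then $|y|\ge L$. Every $z\in B(y,y_n/2)$ then satisfies $|z|\ge L/2$ and $y_n/2<z_n<3y_n/2$. For fixed $z$, the points $x\in B$ with $z\in B(y,y_n/2)$ form a set of diameter at most $2tz_n$. On this set $\delta(x)\le2tz_n$, by \eqref{eq:rescale}. It therefore lies in a ball of radius $5tz_n$ centered on $\partial B$, and has weighted volume at most $C(tz_n)^Q$. Tonelli's theorem proves \eqref{eq:tail}.

With $L=0$ we obtain $\|f_a\|^p_{p,\alpha}\le Ct^Q$. Together with \eqref{eq:eval}, this proves (b).

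If $E$ is dominating, there is $c_1>0$ such that $\int_E|f_a|^p\,dV_\alpha\ge3c_1t^Q$ for all $a$. By \eqref{eq:tail}, we can fix $L$ so that $\{|x-\omega|\ge Lt\}$ contributes at most $c_1t^Q$. By \eqref{eq:thin}, we can then fix $\eta$ so that $\{|x-\omega|<Lt,\ \delta(x)<\eta t\}$ contributes at most $c_1t^Q$. Every other point satisfies $|x-a|<(L+1)t$ and $\delta(x)\ge\eta t$. It thus lies in $\Delta_r(a)$, where
\[
 r^2=\frac{(L+1)^2}{(L+1)^2+\eta}.
\]
As $|f_a|\le C$, we conclude that $V_\alpha(E\cap\Delta_r(a))\ge ct^Q$, with $c$ and $r$ independent of $a$. This proves (a).

Suppose now that (c) fails. Let $|a_j|\to1$, and let $f_j$ belong to the closed unit ball of $\A^p_{K,\alpha}$. By \eqref{eq:eval} and \eqref{eq:rescale}, the mappings $\delta(a_j)^{Q/p}f_j\circ T_{a_j}^{-1}$ are locally bounded on $H$. A change of variables and Fatou's lemma show that each subsequential limit $g$ satisfies $\int_H|g|^py_n^\alpha\,dy\le1$. So every such limit is zero. It follows that, for each fixed $r<1$,
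\[
 \delta(a)^{Q/p}\sup_{\|f\|_{p,\alpha}\le1}\ \sup_{\Delta_r(a)}|f|\longrightarrow0
 \qquad(|a|\to1).
\]
Thus (b) fails. Given $r_j\uparrow1$, this limit and \eqref{eq:cap} provide points $b_j\in B$ with
\[
 \int_{\Delta_{r_j}(b_j)}|f|^p\,dV_\alpha\le2^{-j-1}\|f\|_{p,\alpha}^p
 \qquad(f\in\A^p_{K,\alpha},\ j\ge1).
\]
The set $B\setminus\bigcup_j\Delta_{r_j}(b_j)$ is dominating with constant two. It misses a hyperbolic ball of every radius, so (a) fails. This proves the equivalence.

If (c) holds, then $|g(y)|\le Cy_n^{-Q/p}$ by \eqref{eq:submean}, and so $p\beta(K)\ge Q$. The remaining assertions follow from Proposition~\ref{prop:poles} and Lemma~\ref{lem:usepole}.
\end{proof}

Domination by arbitrary sets of positive measure will come from compactness, as it does for $K=1$ in~\cite[Section~6.2]{Das}.

\begin{lemma}\label{lem:compact}
Suppose that, for some $q>p$, all $K$-quasiregular mappings on $B$ satisfy $\|f\|_{q,\alpha}\le CS_f$. Then the closed unit ball of $\A^p_{K,\alpha}$ is compact. Whenever that ball is compact, every set of positive measure is dominating.
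\end{lemma}

\begin{proof}
By \eqref{eq:eval}, a sequence in the unit ball is bounded in $L^q(dV_\alpha)$ and has a locally uniformly convergent subsequence. Since $V_\alpha(B)<\infty$ and $q>p$, Vitali's theorem gives convergence in $L^p(dV_\alpha)$.

If $E$ is not dominating, there are $f_j$ of norm one with $\int_E|f_j|^p\,dV_\alpha\to0$. Compactness gives a limit of norm one that vanishes almost everywhere on $E$. Its zero set is discrete, so $V_\alpha(E)=0$.
\end{proof}

\section{Distortion near one and the critical exponent}\label{sec:small}

In the proof of Theorem~\ref{thm:small}, we write $\eps=K-1$ and assume $K\le K_0$. The constant $K_0=K_0(n)>1$ will be decreased finitely many times.

\subsection{Stability up to the boundary}

We need the following case of Reshetnyak's theorem for John domains~\cite[Chapter~4, Theorem~4.1]{Res}. A recent proof is given by Zhang~\cite[Theorem~1.3]{Zha}. For $K=1$ it is Liouville's theorem.

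\begin{theorem}[Reshetnyak]\label{thm:res}
There are $K_0>1$ and $C$, depending only on $n\ge3$, with the following property. If $f:B\to\R^n$ is nonconstant and $K$-quasiregular with $K\le K_0$, there is an orientation-preserving M\"obius transformation $\varphi$ such that $u=\varphi\circ f$ is finite on $B$ and
\begin{equation}\label{eq:res}
 \|u-\mathrm{id}\|_{L^\infty(B)}+\|Du-I\|_{L^{2n}(B)}\le C(K-1).
\end{equation}
\end{theorem}

By Morrey's inequality, $u$ extends continuously to $\overline B$. Hence so does $f$, with values in $\R^n\cup\{\infty\}$. For $K_0$ close to one, this extension is injective; compare~\cite{MS}. Indeed, any two distinct points $x,y\in\overline B$ lie on the boundary of a ball contained in $B$. So there is an orientation-preserving M\"obius map $M$ with $M(B)\subset B$, $M(e_n)=x$, and $M(-e_n)=y$. Apply the theorem to $f\circ M$. If $C\eps<1$, the resulting mapping $u$ separates $e_n$ and $-e_n$, and therefore $f(x)\ne f(y)$.

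By M\"obius invariance, a nonconstant $K$-quasiregular mapping on $H$ likewise extends continuously and injectively to $\overline H\cup\{\infty\}$. Put $D=H\cap B(0,4)$.

\begin{lemma}\label{lem:scale}
Let $F:H\to\R^n$ be $K$-quasiregular, with $K\le K_0$, $F(0)=0$, and $F(\infty)=\infty$. For every $r>0$ there is an orientation-preserving linear similarity $A$ such that $v(x)=AF(rx)-x$ satisfies
\begin{equation}\label{eq:v}
 \|v\|_{L^\infty(D)}+\|Dv\|_{L^{2n}(D)}\le C\eps,\qquad
 |v(x)-v(y)|\le C\eps|x-y|^{1/2}\quad(x,y\in\overline D).
\end{equation}
Consequently,
\begin{equation}\label{eq:iso}
 |F(x)|\asymp|F(re_n)|\qquad(x\in\overline H,\ r/2\le|x|\le4r).
\end{equation}
The constants depend only on $n$.
\end{lemma}

\begin{proof}
We may assume $r=1$. Fix an orientation-preserving M\"obius map $\Phi$ of $B$ onto $H$ with $\Phi(-e_n)=0$ and $\Phi(e_n)=\infty$. Theorem~\ref{thm:res} provides $u=\varphi\circ F\circ\Phi$ satisfying \eqref{eq:res}. Compose $\varphi$ with a similarity whose coefficients are within $C\eps$ of those of the identity, so that $u$ fixes $\pm e_n$. This preserves \eqref{eq:res} with a larger constant. The M\"obius map $A=\Phi\circ\varphi$ now fixes $0$ and $\infty$. It is therefore a linear similarity, and
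\[
 A\circ F=\Phi\circ u\circ\Phi^{-1}.
\]
The compact set $\Phi^{-1}(\overline D)$ does not contain $e_n$. For small $\eps$, its image under $u$ stays in a fixed neighborhood of it on which the first two derivatives of $\Phi$ are bounded. The chain rule gives the first estimate in \eqref{eq:v}, and Morrey's inequality on $D$ gives the second. Once $\|v\|_{L^\infty(D)}\le1/4$, estimate \eqref{eq:iso} follows.
\end{proof}

\subsection{The upper bound for the growth exponent}

The next estimate is the main step.

\begin{proposition}\label{prop:upper}
If $F$ is as in Lemma~\ref{lem:scale}, then
\[
 |F(2^je_n)|\le C2^{jb}|F(e_n)|\quad(j=0,1,\dots),\qquad
 b=1+\frac{\eps}{n-2}+C\eps^{3/2},
\]
where $C=C(n)$.
\end{proposition}

\begin{proof}
Let $S^{n-2}$ be the unit sphere of the hyperplane $\partial H$, and define
\[
 \Lambda(r)=\fint_{S^{n-2}}\log|F(r\xi)|\,d\xi .
\]
By \eqref{eq:iso}, it suffices to prove $\Lambda(2r)-\Lambda(r)\le b\log2$ for every $r>0$. Fix $r$ and take $v$ from Lemma~\ref{lem:scale}. If $\eps=0$, then $v=0$ and the inequality is clear. Assume $0<\eps<1$.

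The mapping $x+v(x)$ is $K$-quasiregular. At almost every point and for every unit vector $e$, convexity of $|\cdot|^n$ and expansion of the determinant give
\[
 1+n\langle Dv\,e,e\rangle\le|e+Dv\,e|^n\le K\det(I+Dv)
 \le1+\eps+\operatorname{div}v+\mathcal R,
\]
where $\mathcal R=C(\eps^2+|Dv|^2+|Dv|^n)$. At a point $x=s\xi+he_n$, with $s>0$ and $\xi\in S^{n-2}$, use this for $e=\xi$ and for $e=e_n$. Adding the two inequalities with weights $(n-1)/n$ and $1/n$ cancels the normal derivative:
\begin{equation}\label{eq:tangential}
 (n-1)\langle Dv\,\xi,\xi\rangle-\sum_{i=1}^{n-1}\partial_iv_i\le\eps+\mathcal R.
\end{equation}

Put
\[
 m(s,h)=\fint_{S^{n-2}}\langle v(s\xi+he_n),\xi\rangle\,d\xi .
\]
The average of $\langle Dv\,\xi,\xi\rangle$ over $\xi$ is $\partial_sm$. By the divergence theorem in $\R^{n-1}$, the average of $\sum_{i<n}\partial_iv_i$ is $\partial_sm+(n-2)m/s$. These identities hold for smooth $v$, and hence, by approximation, for almost every $(s,h)$ in our case. Averaging \eqref{eq:tangential} therefore gives
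\[
 (n-2)\,s\,\partial_s\!\left(\frac ms\right)\le\eps+\fint_{S^{n-2}}\mathcal R\,d\xi .
\]
Divide by $(n-2)s$, integrate over $1<s<2$, and average over $0<h<\eps$. With $\Sigma=\{s\xi+he_n:1<s<2,\ 0<h<\eps\}\subset D$, we get
\begin{equation}\label{eq:slab}
 \frac1\eps\int_0^\eps\left(\frac{m(2,h)}2-m(1,h)\right)dh
 \le\frac{\eps\log2}{n-2}+\frac C\eps\int_\Sigma\mathcal R\,dx.
\end{equation}
Since $|\Sigma|\asymp\eps$, H\"older's inequality and \eqref{eq:v} show that
\[
 \frac1\eps\int_\Sigma|Dv|^k\,dx\le C\eps^{k-k/(2n)}\le C\eps^{3/2}
 \qquad(k=2,n).
\]
The second estimate in \eqref{eq:v} gives $|m(s,h)-m(s,0)|\le C\eps^{3/2}$ for $0<h<\eps$. Thus \eqref{eq:slab} implies
\[
 \frac{m(2,0)}2-m(1,0)\le\frac{\eps\log2}{n-2}+C\eps^{3/2}.
\]
Finally, $|v|\le C\eps$, so for $s=1,2$,
\[
 \log|AF(rs\xi)|=\log|s\xi+v(s\xi)|
 =\log s+\frac{\langle v(s\xi),\xi\rangle}s+O(\eps^2).
\]
Average over $\xi$ and subtract. The scale factor of $A$ cancels, and
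\[
 \Lambda(2r)-\Lambda(r)=\log2+\frac{m(2,0)}2-m(1,0)+O(\eps^2)\le b\log2.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:beta}, \eqref{eq:order}, and part \textup{(3)} of Theorem~\ref{thm:small}]
Let $0<\sigma\le\beta(K)$ be finite, and take $g$ from Lemma~\ref{lem:growth}(1). Its extension satisfies $g(\infty)=0$. By injectivity, it has no zero in $\overline H$. Let $\iota(z)=Uz/|z|^2$, which is an orientation-preserving M\"obius map, and set
\[
 F=\iota\circ g-\iota(g(0)).
\]
Then $F$ satisfies the hypotheses of Lemma~\ref{lem:scale}, and $|F(re_n)|\ge r^\sigma-|\iota(g(0))|$. Proposition~\ref{prop:upper} gives $\sigma\le b$. Hence $\beta(K)\le b$. Since $K^{1/(n-2)}=1+\eps/(n-2)+O(\eps^2)$, this and Proposition~\ref{prop:poles} prove \eqref{eq:beta}.

We may now take $\sigma=\beta(K)$ in this construction. As $F$ has no zero in $H$, the mapping $G(x)=\iota(F(x+e_n))$ is $K$-quasiregular there. We have $|x+e_n|\asymp1+|x|$ on $H$, so \eqref{eq:iso} yields
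\begin{equation}\label{eq:extremal}
 |G(x)|\asymp\frac1{|F((1+|x|)e_n)|},\qquad
 |F(re_n)|\ge cr^{\beta(K)}\quad(r\ge1).
\end{equation}
Thus $\beta(K)$ is itself a pole order for $K$. Lemma~\ref{lem:usepole} gives \eqref{eq:order}. For $p\beta(K)>Q$, the same lemma and Theorem~\ref{thm:criterion} show that relative density is necessary. It is sufficient by~\cite[Theorem~1.2]{Das}.
\end{proof}

\subsection{Compactness and domination for smaller exponents}

\begin{proof}[Proof of part \textup{(1)} of Theorem~\ref{thm:small}]
Choose $\sigma>\beta(K)$ and $q>p$ with $q\sigma<Q$. Let $f$ be nonconstant and $K$-quasiregular on $B$, with $S_f=1$. Then $f$ is injective, and $|f|\le C_1\delta^{-\sigma}$ by \eqref{eq:growth}.

Fix $0<t\le1/2$ and put $\lambda=C_1t^{-\sigma}$, so that $|f(x)|\le\lambda$ for $|x|\le1-t$. Let $\Omega\subset\partial B$ be the radial projection of the open set $\{|f|>2\lambda\}$, and let $|\Omega|$ be its area. For almost every $\zeta\in\Omega$, the mapping $f$ is locally absolutely continuous on the radius ending at $\zeta$. Follow this radius from $(1-t)\zeta$ to the first point where $|f|=2\lambda$. We find
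\[
 \lambda\le\int_{1-t}^1\bigl(\mathbf 1_{\{|f|<2\lambda\}}|Df|\bigr)(r\zeta)\,dr.
\]
Apply H\"older's inequality and integrate over $\Omega$. By the distortion inequality and injectivity,
\[
 \lambda^n|\Omega|\le(2t)^{n-1}\int_{\{|f|<2\lambda\}}|Df|^n\,dx
 \le(2t)^{n-1}K\,|B(0,2\lambda)|.
\]
Hence $|\Omega|\le Ct^{n-1}$. Since $\{|f|>2\lambda\}\subset\{\delta<t\}$, we obtain
\[
 V_\alpha\bigl(\{|f|>2C_1t^{-\sigma}\}\bigr)\le Ct^Q\qquad(0<t\le1/2).
\]
As $q\sigma<Q$, integration of this distribution estimate gives $\|f\|_{q,\alpha}\le C$. Thus $\|f\|_{q,\alpha}\le CS_f$ for all $K$-quasiregular $f$, the constant case being trivial. By Lemma~\ref{lem:compact}, the closed unit ball is compact and all sets of positive measure dominate. Testing on a constant shows that null sets do not.
\end{proof}

\subsection{The critical exponent}

When $K>1$, the modulus of the mapping $G$ in \eqref{eq:extremal} is not known to be comparable to a power. We handle this by writing the domination inequality as a convolution inequality, from which the unknown profile cancels.

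\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:small}]
Let $p\beta(K)=Q$, and let $E$ be dominating. Take $F$ and $G$ as in \eqref{eq:extremal}. Fix $\omega\in\partial B$, and define
\[
 w_j=2^{jQ}|F(2^je_n)|^{-p},\qquad\theta_j=\Theta_E(\omega,2^{1-j})\qquad(j\ge0).
\]
Then $0<w_j\le C$ and $0\le\theta_j\le1$. All constants below are independent of $\omega$.

For $k\ge0$, the mapping $f_k=G\circ T_{\omega,2^{-k}}$ is bounded, so it belongs to $\A^p_{K,\alpha}$. Partition $B$ into the sets
\[
 A_j=\{x\in B:2^{-j}\le|x-\omega|<2^{1-j}\}\quad(0\le j<k),\qquad
 A_k=B\cap B(\omega,2^{1-k}).
\]
Each $A_j$ contains the ball with center $(1-3\cdot2^{-j-1})\omega$ and radius $2^{-j-2}$. Together with \eqref{eq:cap}, this shows that $V_\alpha(A_j)\asymp2^{-jQ}$. Also, $V_\alpha(E\cap A_j)\le C\theta_j2^{-jQ}$. By \eqref{eq:extremal} and \eqref{eq:iso},
\[
 |f_k|^p\asymp2^{(j-k)Q}w_{k-j}\qquad\text{on }A_j.
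\]
The domination inequality for $f_k$ therefore gives $\eta\in(0,1)$, independent of $k$ and $\omega$, such that
\[
 \sum_{j=0}^k\theta_jw_{k-j}\ge\eta\sum_{j=0}^kw_{k-j}\qquad(k\ge0).
\]
Multiply by $z^k$, where $0<z<1$, and sum over $k$. The factor $\sum_iw_iz^i$ is finite and positive and appears on both sides. Cancelling it leaves
\[
 \sum_{j\ge0}\theta_jz^j\ge\frac\eta{1-z}.
\]
Given $N\ge1$, choose $z$ with $z^N=\eta/2$. The terms with $j\ge N$ contribute at most $\eta/(2(1-z))$. Since $1-z\le\log(1/z)$, we conclude that
\[
 \sum_{j<N}\theta_j\ge\frac{\eta}{2(1-z)}\ge\frac{\eta N}{2\log(2/\eta)}.
\]
By \eqref{eq:cap}, $\Theta_E(\omega,r)\ge c\theta_j$ for $2^{1-j}\le r\le2^{2-j}$. Summing over those intervals that lie in $[d,r_0]$ gives
\[
 \int_d^{r_0}\Theta_E(\omega,r)\,\frac{dr}r\ge c\log(1/d)-C.
\]
This proves \eqref{eq:log}.

The ball $B(0,1/2)$ is not relatively dense and does not satisfy \eqref{eq:log}. By parts (2) and (3), it is not dominating when $p\beta(K)\ge Q$. Lemma~\ref{lem:compact} shows that the closed unit ball of $\A^p_{K,\alpha}$ is then not compact.
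\end{proof}

\subsection{The two explicit ranges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Relatively dense sets dominate by~\cite[Theorem~1.2]{Das}. If $K>\Ktr$, then $\beta(K-)=\infty$ by Proposition~\ref{prop:trans}, and Theorem~\ref{thm:criterion} gives the converse. If $pK^{1/(n-2)}>Q$, condition (c) of that theorem holds by Proposition~\ref{prop:poles} and Lemma~\ref{lem:usepole}, with the same conclusion.

If $K<\Ktr$, then $\beta(K)<\infty$ by Proposition~\ref{prop:trans}. Let $p<(\alpha+1)/\beta(K)$, and choose $q>p$ and $\sigma>\beta(K)$ with $q\sigma<\alpha+1$. Integrating \eqref{eq:growth} gives $\|f\|_{q,\alpha}\le CS_f$, so Lemma~\ref{lem:compact} proves case (1). Case (2) follows from \eqref{eq:beta} and Theorem~\ref{thm:small}(1).

In both cases $B(0,1/2)$ is dominating but not relatively dense. Proposition~\ref{prop:trans} and \eqref{eq:beta} give $\Ktr\ge K_0>1$, and case (1) shows that $\Ktr$ cannot be decreased. If $\gamma>1/(n-2)$, then
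\[
 K^\gamma>K^{1/(n-2)}+C_0(K-1)^{3/2}
\]
for all $K>1$ close to one. For such $K$, some $p$ in case (2) satisfies $pK^\gamma>Q$. So $\gamma$ cannot replace $1/(n-2)$.
\end{proof}

\subsection{Further questions}\label{sec:questions}

We do not know whether $\beta(K)=K^{1/(n-2)}$ for all $K$ near one. By Proposition~\ref{prop:trans}, the identity fails for $K>\Ktr$. We have not computed $\Ktr$, and we do not know whether \eqref{eq:log} is sufficient at the critical exponent when $1<K\le K_0$.

For $K_0<K<\Ktr$ and $\alpha+1\le p\beta(K)<Q$, Theorem~\ref{thm:criterion} shows that relative density is not necessary. It remains open whether positive measure is sufficient there. Finally, when $K>1$ and $p\beta(K-)\le Q\le p\beta(K)$, we have not decided in general whether condition (c) holds. Outside a countable set of distortion bounds, this concerns at most one value of $p$ for each $K$ and $\alpha$.

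\end{document}
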